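# Rota's unimodality conjecture first fails in rank six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_i$ be the number of rank-$i$ flats of a matroid. Rota conjectured that the sequence $(W_i)$ is unimodal, and Mason that it is log-concave. Both conjectures were disproved in 2026, with smallest recorded examples of ranks 82 and 75. We prove that Rota's conjecture holds for all matroids of rank $r$ if and only if $r\le5$, and we determine every position at which a strict local minimum can occur. We show that $W_k^2\ge W_{k-1}W_{k+1}$ fails by an unbounded factor whenever $4\le k\le r-2$, and that the maximum number of peaks grows linearly with the rank. The main tool is the line-breaking construction of Blokhuis, Geelen and Nelson, applied to hyperplanes.

## 1. Introduction

All matroids are finite, and terminology follows Oxley [12]. Write $W_i=W_i(M)$ for the number of rank-$i$ flats of a rank-$r$ matroid $M$. Rota [13] conjectured that $W_0,\dots,W_r$ is unimodal. Mason [11] conjectured the stronger inequalities
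$$W_k^2\ge W_{k-1}W_{k+1}\qquad(1\le k\le r-1).\tag{1}$$

### Previous results

Braden, Huh, Matherne, Proudfoot and Wang [2] proved the Dowling–Wilson top-heavy conjecture:
$$W_i\le W_j\qquad\text{whenever } i\le j\le r-i.\tag{2}$$

Inequality (1) is trivial for $k=1$ and $k=r-1$, since a line is spanned by two points and a flat of rank $r-2$ is the intersection of two hyperplanes. The case $k=2$ is the points–lines–planes conjecture. It was recently proved by Dong, Liu and Mao [7], after partial results including Seymour's [14].

Larson [10] disproved Mason's conjecture, and Divoux, Lowen and Wang [6] disproved Rota's. The joint paper [5] of these four authors gives:

- a matroid of rank 75 violating (1) at $k=73$;
- a matroid of rank 82 with $W_{78}>W_{79}<W_{80}$;
- matroids whose flat counts have arbitrarily many peaks.

Here a *peak* is a maximal run of equal terms that is larger than each adjacent term. I know of no counterexamples of smaller rank in the literature. These results leave open in which ranks, and at which indices, the two conjectures are true.

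### New results

**Theorem 1.** *Every matroid of rank $r$ has unimodal flat counts if and only if $r\le5$.*

More precisely, we find all possible positions of a strict local minimum.

**Theorem 2.** *There is a rank-$r$ matroid with $W_{k-1}>W_k<W_{k+1}$ if and only if*
$$r/2+1\le k\le r-2.$$
*For each such pair $(r,k)$, the ratio $\min(W_{k-1},W_{k+1})/W_k$ is unbounded over rank-$r$ matroids.*

**Theorem 3.** *If $4\le k\le r-2$, then $W_{k-1}W_{k+1}/W_k^2$ is unbounded over rank-$r$ matroids.*

With the known positive results, this decides Mason's inequality for every pair $(r,k)$ with $k\ne3$: it holds for all rank-$r$ matroids exactly when $k\in\{1,2,r-1\}$. The case $k=3$, $r\ge5$ is not settled here.

**Theorem 4.** *For $r\ge2$, the maximum number $P(r)$ of peaks in the flat counts of a rank-$r$ matroid satisfies*
$$\left\lfloor\frac{r+4}{5}\right\rfloor\le P(r)\le\left\lfloor\frac{r+2}{4}\right\rfloor.$$

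The examples in [5] are representable, which we do not claim for the matroids above. Section 6 complements these theorems with representable counterexamples to Rota's conjecture of rank 13.

### The idea

Geelen and Nelson [9, Lemma 3.1], developing a construction of Blokhuis, take a subset of a projective plane and break a chosen family of its lines into two-point lines. The points are unchanged, but there can now be far more lines than in the whole plane. Their aim was to find many lines in a matroid with no long-line minor.

We do the same with hyperplanes in a subset of $\mathrm{PG}(5,q)$. Breaking hyperplanes does not change the flats of lower rank, so the ambient space keeps $W_4=O(q^8)$. Our subset has two parts. The first meets many hyperplanes in uniform matroids, and breaking these hyperplanes makes $W_5$ much larger than $q^8$. The second avoids all the broken hyperplanes, yet spans many more than $q^8$ planes. Hence $W_3>W_4<W_5$.

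## 2. Breaking hyperplanes

In rank three, the next lemma is the operation used in [9]. In general rank it is the stressed-hyperplane relaxation of Ferroni, Nasr and Vecchi [8]. We include a proof.

**Lemma 5.** *Let $N$ be a matroid of rank $r\ge3$ on $E$. Let $\mathcal H$ be a family of hyperplanes such that $|H|\ge r$ and $N|H\cong U_{r-1,|H|}$ for each $H\in\mathcal H$. Then there is a rank-$r$ matroid $M$ on $E$ such that:*

- *for $i\le r-2$, the rank-$i$ flats of $M$ are those of $N$;*
- *the hyperplanes of $M$ are the hyperplanes of $N$ outside $\mathcal H$, together with the $(r-1)$-subsets of the members of $\mathcal H$.*

*There are exactly $\sum_{H\in\mathcal H}\binom{|H|}{r-1}$ hyperplanes of the second type.*

*Proof.* Call the flats of $N$ outside $\mathcal H$ *old*, and the $(r-1)$-subsets of members of $\mathcal H$ *new*. A new subset of $H$ has closure $H$ in $N$, which gives the count. Since $N|H$ is uniform, the flats of $N$ properly contained in $H$ are exactly the subsets of $H$ of size at most $r-2$. In particular, every proper subset of a new set is old.

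We check the flat axioms for the family $\mathcal L$ of old and new sets. It contains $E$. The intersection of two old sets is old, because the only flats of $N$ containing $H\in\mathcal H$ are $H$ and $E$. Every subset of a new set belongs to $\mathcal L$. Thus $\mathcal L$ is closed under intersection.

It remains to show that, for each $F\in\mathcal L\setminus\{E\}$, the sets $G\setminus F$ partition $E\setminus F$ as $G$ ranges over the covers of $F$ in $\mathcal L$.

- Suppose $r_N(F)\le r-3$. Any new set containing $F$ properly contains an old set $F\cup\{x\}$ with $x\notin F$. So $F$ has the same covers as in $N$.
- Suppose $r_N(F)=r-2$. Each cover $H\in\mathcal H$ of $F$ in $N$ is replaced by the sets $F\cup\{x\}$ with $x\in H\setminus F$. The other covers are unchanged.
- Suppose $r_N(F)=r-1$. Then $E$ is the only cover of $F$.

In each case the partition property holds, so $\mathcal L$ is the family of flats of a matroid. Every cover increases $r_N$ by one, so the ranks are as stated. ∎

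## 3. The construction

Fix an integer $k\ge3$. Let $q$ and $B$ be powers of two satisfying
$$q\ge2^k,\qquad 2q\le B\le q^2/4.\tag{3}$$
Write $\mathbb F=\mathbb F_q$, and let $\operatorname{Tr}:\mathbb F\to\mathbb F_2$ be the trace.

We first need an additive subgroup whose elements span many subspaces of codimension two.

**Lemma 6.** *There is an $\mathbb F_2$-subspace $U\subseteq\mathbb F^{k+1}$ with $|U|=B$ such that at least $2^{-(k-1)^2-1}B^{k-1}$ distinct $(k-1)$-dimensional $\mathbb F$-subspaces are spanned by subsets of $U$.*

*Proof.* Put $j=k-1$ and $B=2^b$, so that $b>j$ by (3). Choose an $\mathbb F_2$-linear map $\varphi:\mathbb F_2^b\to\mathbb F^{j+2}$ uniformly at random. For a $j$-dimensional subspace $P$ of $\mathbb F_2^b$, let $S_P$ be the $\mathbb F$-span of $\varphi(P)$. Call $P$ *good* if
$$\dim_{\mathbb F}S_P=j\qquad\text{and}\qquad\varphi^{-1}(S_P)=P.$$

The images of a basis of $P$ are independent uniform random vectors. Hence
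$$\Pr(\dim_{\mathbb F} S_P<j)\le\sum_{i=0}^{j-1}q^{i-(j+2)}\le2q^{-3}\le\tfrac14.$$
For $u\notin P$, the vector $\varphi(u)$ is uniform and independent of $\varphi|_P$. It therefore lies in $S_P$ with probability at most $q^{-2}$. The probability that this happens for some $u\notin P$ is at most $B/q^2\le1/4$. So each $P$ is good with probability at least $1/2$.

There are at least $2^{j(b-j)}$ choices of $P$. Thus some $\varphi$ has at least $2^{-j^2-1}B^j$ good subspaces. Distinct good subspaces have distinct spans, since $P=\varphi^{-1}(S_P)$.

This $\varphi$ is injective: if $P$ is good, then $\ker\varphi\subseteq P$ and $\varphi$ is injective on $P$. Take $U$ to be its image. ∎

**Proposition 7.** *Under (3), there is a matroid $M=M(k,q,B)$ of rank $k+2$, with at most $Bq$ elements and a nonloop $e$, having the following properties.*

1. *$W_i\le(Bq)^i$ for all $i$. Moreover, $W_k\le2q^{2k}$ and $W_{k+1}\le3q^{2k+2}/B$.*
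2. *At least $2^{-(k^2-k+1)}(Bq)^{k-1}$ flats of rank $k-1$ avoid $e$.*
3. *At least $(k+1)^{-(k+1)}q^{2k+2}/B$ flats of rank $k+1$ avoid $e$.*
4. *The number of flats containing $e$ is at most the number of $\mathbb F$-subspaces of $\mathbb F^{k+1}$.*

*Proof.* **The ground set.** Take $U$ from Lemma 6. For $a\in\mathbb F$, put $\nu(a)=(1,a,\dots,a^k)$. By the Vandermonde determinant, any $k+1$ of these vectors are linearly independent. In $\mathbb F^{k+1}\times\mathbb F$, define
$$A=\{(\nu(a),s):a,s\in\mathbb F\},\qquad X=\{(x,s):x\in U,\ \operatorname{Tr}(s)=1\}.$$
Let $N$ be the vector matroid over $\mathbb F$ on $E=A\cup X$. It has parallel elements, but these do not affect flat counts. The set $A$ spans the ambient space, so $N$ has rank $k+2$. Also
$$|E|\le q^2+Bq/2\le Bq.$$
Let $e=(0,s_0)\in X$, where $s_0$ is any element of trace one.

**The hyperplanes to be broken.** The $\mathbb F_2$-bilinear form $(f,x)\mapsto\operatorname{Tr}(f\cdot x)$ on $\mathbb F^{k+1}$ is nondegenerate. Therefore
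$$U^\perp=\{f\in\mathbb F^{k+1}:\operatorname{Tr}(f\cdot x)=0\text{ for all }x\in U\}$$
has exactly $q^{k+1}/B$ elements. For $f\in U^\perp$, consider the flat
$$H_f=\{(x,s)\in E:s=f\cdot x\}.$$
A point $(x,s)\in H_f\cap X$ would satisfy $1=\operatorname{Tr}(s)=\operatorname{Tr}(f\cdot x)=0$. So $H_f$ is disjoint from $X$, and
$$H_f=\{(\nu(a),f\cdot\nu(a)):a\in\mathbb F\}.$$
Thus $H_f$ is a hyperplane of $N$ with $N|H_f\cong U_{k+1,q}$, where $q\ge k+2$. Different $f$ give different hyperplanes, because the vectors $\nu(a)$ span $\mathbb F^{k+1}$.

Apply Lemma 5 to $\{H_f:f\in U^\perp\}$, and let $M$ be the resulting matroid. Its number of new hyperplanes is
$$\frac{q^{k+1}}{B}\binom q{k+1}.\tag{4}$$

**Property 1.** Each rank-$i$ flat is spanned by $i$ elements, so $W_i\le|E|^i\le(Bq)^i$.

The rank-$k$ flats of $M$ are flats of $N$, and they span distinct subspaces of codimension two in $\mathbb F^{k+2}$. Hence
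$$W_k\le\frac{(q^{k+2}-1)(q^{k+1}-1)}{(q^2-1)(q-1)}\le\frac{q^{2k}}{(1-q^{-2})(1-q^{-1})}\le2q^{2k}.$$

There are at most $2q^{k+1}\le2q^{2k+2}/B$ old hyperplanes. By (4), there are at most $q^{2k+2}/B$ new ones.

**Property 2.** For each subspace $S$ counted in Lemma 6, fix a basis $x_1,\dots,x_{k-1}\in U$. Choose $s_1,\dots,s_{k-1}\in\mathbb F$ of trace one, which can be done in $(q/2)^{k-1}$ ways. The vectors $(x_i,s_i)\in X$ span the graph of the linear functional on $S$ given by $x_i\mapsto s_i$.

This graph determines $S$ and all the $s_i$, and it does not contain $e$. Distinct subspaces spanned by elements of $E$ give distinct flats of $N$. We thus obtain at least
$$2^{-(k-1)^2-1}B^{k-1}(q/2)^{k-1}=2^{-(k^2-k+1)}(Bq)^{k-1}$$
flats of rank $k-1$ avoiding $e$. They remain flats of the same rank in $M$.

**Property 3.** The new hyperplanes avoid $X$, and hence avoid $e$. Now use (4) and $\binom q{k+1}\ge(q/(k+1))^{k+1}$.

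**Property 4.** Every flat of $M$ containing $e$ is a flat of $N$. It is determined by its linear span, which corresponds to a subspace of $\mathbb F^{k+2}/\langle e\rangle\cong\mathbb F^{k+1}$. ∎

The use of additive subgroups in characteristic two to obtain large sets missed by many hyperplanes is familiar in finite geometry, for example from Denniston's maximal arcs [4].

## 4. Proofs of Theorems 1–3

Put $W(M;z)=\sum_iW_i(M)z^i$. This polynomial is multiplicative under direct sums.

In this section and the next, $t\ge4$ tends to infinity through powers of two. Implied constants may depend on the ranks but not on $t$. An $O(\cdot)$ bound on a polynomial applies to each coefficient.

### Proof of Theorem 2

By (2), we have $W_{k-1}\le W_k$ whenever $2k\le r+1$. Also $W_r=1\le W_{r-1}$. Therefore
$$W_{k-1}>W_k\ \Longrightarrow\ k\ge r/2+1,\qquad\qquad W_k<W_{k+1}\ \Longrightarrow\ k\le r-2.\tag{5}$$
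This proves necessity.

For sufficiency, let $h\ge4$ and set
$$M_h=M(h,t^h,t^{h+3}),\qquad D=2h^2+h-3.$$
The parameters $q=t^h$ and $B=t^{h+3}$ satisfy (3) with $h$ in place of $k$. They also satisfy
$$(Bq)^{h-1}=\frac{q^{2h+2}}B=t^D,\qquad q^{2h}=t^{D-(h-3)}.$$
Since $h-3\ge1$, Proposition 7 gives
$$W(M_h;z)=t^D\left(\alpha z^{h-1}+\beta z^{h+1}+O(1/t)\right),\tag{6}$$
where $\alpha$ and $\beta$ may depend on $t$ but lie between positive constants.

Now suppose $r/2+1\le k\le r-2$. Put $m=r-k-2\ge0$ and $h=k-m=2k-r+2\ge4$. Let $M$ be the direct sum of $M_h$ and $m$ copies of $U_{2,t}$. Its rank is $h+2+2m=r$. Since $W(U_{2,t};z)=1+tz+z^2$, equation (6) gives
$$W(M;z)=t^{D+m}\left(\alpha z^{k-1}+\beta z^{k+1}+O(1/t)\right).$$
Thus $\min(W_{k-1},W_{k+1})/W_k=\Omega(t)$. ∎

### Proof of Theorem 1

If the flat counts are not unimodal, there are $i\le j$ with $W_{i-1}>W_i$ and $W_j<W_{j+1}$. By (5), we have $r/2+1\le i\le j\le r-2$, so $r\ge6$.

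Conversely, if $r\ge6$, then Theorem 2 applies with $k=r-2$. ∎

For the rank-six matroid $M_4=M(4,t^4,t^7)$, Proposition 7 gives the explicit bounds
$$W_3\ge\frac{t^{33}}{8192},\qquad W_4\le2t^{32},\qquad W_5\ge\frac{t^{33}}{3125}.$$
So $t=2^{15}$ gives a counterexample. Its ground set is very large, and we have not tried to minimize it.

### Proof of Theorem 3

Take $q=t^{k-1}$ and $B=t^{k+1}$. These satisfy (3), and
$$(Bq)^{k-1}=q^{2k},\qquad q^2/B=t^{k-3}.$$
For $M=M(k,q,B)$, Proposition 7 gives
$$W_i(M)\le2q^{2k}\ \ (i\le k),\qquad W_{k-1}(M)=\Omega(q^{2k}),\qquad W_{k+1}(M)=\Omega(t^{k-3}q^{2k}).$$

Add $m=r-k-2$ coloops to obtain a rank-$r$ matroid $M'$. Then $W(M';z)=(1+z)^mW(M;z)$. No coefficient decreases, and $W_k(M')\le2^{m+1}q^{2k}$. Consequently
$$\frac{W_{k-1}(M')\,W_{k+1}(M')}{W_k(M')^2}=\Omega(t^{k-3}),$$
which is unbounded because $k\ge4$. ∎

## 5. The number of peaks

Direct sums were used in [5] to multiply failures of log-concavity. We save rank by using parallel connections, as Brown and Nelson [3] did to multiply the hyperplane counts of the Geelen–Nelson planes.

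For a matroid $M$ with a distinguished nonloop $e$, define the following sums over its flats:
$$a_M(z)=\sum_{F\not\ni e}z^{r(F)},\qquad b_M(z)=\sum_{F\ni e}z^{r(F)-1}.$$

Let $M$ be the parallel connection of $N_1,\dots,N_n$ at a common nonloop $e$. A set $F$ is a flat of $M$ exactly when each $F_i=F\cap E(N_i)$ is a flat of $N_i$. Its rank is $\sum_i r(F_i)$ if $e\notin F$, and $1+\sum_i(r(F_i)-1)$ if $e\in F$; see [12, §§7.1 and 11.4]. Hence
$$W(M;z)=\prod_i a_{N_i}(z)+z\prod_i b_{N_i}(z).\tag{7}$$

### Proof of Theorem 4

For $r\ge2$ we have $W_{r-1}>W_r$. So the last index $i$ of any peak satisfies $i\le r-1$ and $W_i>W_{i+1}$. By (5), it also satisfies $i\ge r/2$. There are $\lfloor r/2\rfloor$ integers in this range, and two peaks cannot end at consecutive indices. Thus
$$P(r)\le\left\lceil\tfrac12\lfloor r/2\rfloor\right\rceil=\lfloor(r+2)/4\rfloor.$$

The lower bound is trivial for $r\le5$. Otherwise write $r=5m+1+\ell$ with $m\ge1$ and $0\le\ell\le4$. The space $\mathbb F_q^5$ has $O(q^6)$ subspaces. So Proposition 7, applied to $M_4=M(4,t^4,t^7)$, gives
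$$a_{M_4}(z)=t^{33}\left(\alpha z^3+\beta z^5+O(1/t)\right),\qquad b_{M_4}(z)=O(t^{24}),$$
with $\alpha,\beta=\Theta(1)$. For the line $U_{2,t+1}$, we have $a(z)=1+tz$ and $b(z)=1+z$.

Let $M$ be the parallel connection of $m$ copies of $M_4$ and $\ell$ copies of $U_{2,t+1}$. It has rank $r$, and (7) gives
$$W(M;z)=t^{33m+\ell}\left(z^{3m+\ell}(\alpha+\beta z^2)^m+O(1/t)\right).$$
For large $t$, there is a peak at each index $3m+\ell+2i$ with $0\le i\le m$. This gives $m+1=\lfloor(r+4)/5\rfloor$ peaks. ∎

## 6. Representable examples of rank 13

This section follows the strategy of [5, 6, 10]: take a parallel connection of three matroids and then apply Whittle's lift [15]. We replace the three circuits used there by extensions of projective geometries.

We use the following formula of Bonin and Qin [1, Lemma 4], in the form stated in [5]. If $M$ is a simple rank-$r$ matroid representable over $\mathbb F_Q$, then its $Q$-lift $\widetilde M$ is an $\mathbb F_Q$-representable matroid of rank $r+1$ with
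$$W_i(\widetilde M)=Q^iW_i(M)+W_{i-1}(M)\qquad(1\le i\le r).\tag{8}$$

**Proposition 8.** *For every sufficiently large prime power $p$, there is an $\mathbb F_{p^6}$-representable matroid of rank 13 with $W_9>W_{10}<W_{11}$.*

*Proof.* Let $(s,q)$ be $(4,p^3)$ or $(5,p^2)$. Let $G(s,q)$ be the restriction of $\mathrm{PG}(s-1,p^6)$ to the points of $\mathrm{PG}(s-1,q)$ and one further point
$$e=(1,\theta,0,\dots,0),\qquad\theta\in\mathbb F_{p^6}\setminus\mathbb F_q.$$
Let $T\subseteq\mathbb F_q^s$ be the span of the first two coordinate vectors. We identify subspaces of $\mathbb F_q^s$ with their sets of projective points.

The elements $1,\theta$ are independent over $\mathbb F_q$. So a linear form over $\mathbb F_q$ vanishes at $e$ exactly when it vanishes on $T$. It follows that the flats avoiding $e$ are the subspaces of $\mathbb F_q^s$ not containing $T$. The coefficients of $a_{G(s,q)}$ therefore satisfy
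$$a_i=\Theta(q^{i(s-i)})\qquad(0\le i\le s-1).$$

Now consider the coefficients $b_i$ of $b_{G(s,q)}$. Every rank-$(i+1)$ flat containing $e$ is spanned by $e$ and a rank-$i$ flat avoiding $e$. Hence $b_i\le a_i$. Clearly $b_{s-1}=1$.

For $i\le s-2$, there are $\Theta(q^{i(s-i)})$ subspaces $F$ of dimension $i$ with $F\cap T=0$. For each of them, $F\cup\{e\}$ is a flat. Indeed, if a further point $x$ were in its closure, exchange would put $e$ in the closure of $F\cup\{x\}$. Then $T\subseteq F+\langle x\rangle$, contradicting $F\cap T=0$. Thus $b_i=\Theta(a_i)$ for $i\le s-2$.

Each coefficient is therefore $\Theta(p^c)$, with the following exponents $c$, listed by increasing degree.

| Matroid | Exponents in $a(z)$ | Exponents in $b(z)$ |
|---|---|---|
| $G(4,p^3)$ | $0,9,12,9$ | $0,9,12,0$ |
| $G(5,p^2)$ | $0,8,12,12,8$ | $0,8,12,12,0$ |

Let $M$ be the parallel connection at $e$ of one copy of $G(4,p^3)$ and two copies of $G(5,p^2)$. It is simple, has rank 12, and is representable over $\mathbb F_{p^6}$.

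In degrees $9,10,11$, the first term of (7) has exponents $33,29,25$, and the second has exponents $36,24,12$. Hence
$$W_9(M)=\Theta(p^{36}),\qquad W_{10}(M)=\Theta(p^{29}),\qquad W_{11}(M)=\Theta(p^{25}),$$
and every $W_i(M)$ is $O(p^{36})$. Applying (8) with $Q=p^6$ gives
$$W_9(\widetilde M)=\Theta(p^{90}),\qquad W_{10}(\widetilde M)=\Theta(p^{89}),\qquad W_{11}(\widetilde M)=\Theta(p^{91}).\qquad∎$$

## 7. Remaining questions

The only undecided case of (1) is $W_3^2\ge W_2W_4$. By truncation, it suffices to consider rank five. There Proposition 7 gives only a lower bound of order $B/q^2$ for $W_2W_4/W_3^2$, which is bounded because $B\le q^2/4$.

The exact value of $P(r)$ for general $r$ also remains open. So does the least rank of a representable counterexample to Rota's conjecture, which by Theorem 1 and Proposition 8 lies between 6 and 13.
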